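\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,esint}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\Hb}{\overline H}

\begin{document}

\title[Homogenization without moment conditions]{Stochastic homogenization of Hamilton-Jacobi and degenerate Bellman equations without moment conditions}
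\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex, possibly degenerate viscous Hamilton-Jacobi equations in dimension $d\geq2$, in random media whose coercivity constants need not have any finite moment. Assuming mixing at an arbitrarily slow algebraic rate, we construct an effective Hamiltonian and prove that it governs the almost sure limit for all slopes outside a bounded set. No slope has to be excluded for first-order equations whose Hamiltonian is minimal at zero, for potentials with large bare spots, or, under uniform mixing, for uniformly elliptic equations with a potential and at least quadratic growth. An example with finite range of dependence shows that some exclusion is necessary in general. The convergence holds in measure and uniformly from below. Under uniform mixing it is locally uniform as soon as a critical moment is finite, and the critical exponent is sharp.
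\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit, as $\ep\to0$, of the solutions of
\begin{equation}\label{HJ}
\left\{\begin{aligned}
&u^\ep_t-\ep\tr\big(A(\tfrac x\ep,\omega)D^2u^\ep\big)+H(Du^\ep,\tfrac x\ep,\omega)=0&&\text{in }\Rd\times(0,\infty),\\
&u^\ep=u_0&&\text{on }\Rd\times\{0\},
\end{aligned}\right.
\end{equation}
where $d\geq2$ and $u_0$ is bounded and uniformly continuous. The coefficients are stationary and ergodic, $A$ is nonnegative definite, and $H$ is convex and grows like $|p|^\gamma$ with $\gamma>1$. The coercivity of $H$ is not uniform in space. The examples to keep in mind are
\begin{gather}
u^\ep_t-\ep\Delta u^\ep+|Du^\ep|^\gamma-W(\tfrac x\ep,\omega)=0,\label{visc}\\
u^\ep_t+|Du^\ep|^\gamma-W(\tfrac x\ep,\omega)=0,\label{first}\\
u^\ep_t-\ep\delta\Delta u^\ep+a(\tfrac x\ep,\omega)|Du^\ep|^\gamma=1\qquad(\delta\in\{0,1\}),\label{perc}
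\end{gather}
in which $W\geq0$ and $1/a$ are unbounded.

Armstrong and Souganidis \cite{AS} proved that $u^\ep$ converges, locally uniformly and almost surely, to the solution of a deterministic problem
\begin{equation}\label{eff}
u_t+\Hb(Du)=0\quad\text{in }\Rd\times(0,\infty),\qquad u=u_0\quad\text{on }\Rd\times\{0\}.
\end{equation}
They made two assumptions on the process $V$ which bounds the negative part of $H$ and its Lipschitz constant: a moment of order $\alpha>d$, and strong mixing with an algebraic rate $\beta>d+4d^2/(\gamma\alpha)$. Armstrong and Tran \cite{AT1} removed the mixing assumption and lowered the moment to any order $\alpha>d/\gamma$. Here we go in the other direction. We keep mixing, with any rate $\beta>0$, and we remove the moment assumption altogether.

\medskip

Without moments, $u^\ep$ has tall spikes near the worst points of the medium. The appropriate conclusion is then convergence in measure, together with locally uniform convergence from below. Our first result (Theorem~\ref{MAIN} in Section~\ref{MR}) applies to every equation in the class of \cite{AS}, and also allows the weaker coercivity of \cite{AT1}. It traps $u^\ep$ asymptotically between the solution of \eqref{eff} and the solution of the same problem with $\max\{\Hb,\lambda\}$ in place of $\Hb$. One may always take $\lambda=\sup_yH(0,y)$, so the two limiting equations differ only on a bounded set of slopes.

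Theorem~\ref{FLAT} closes this gap in the main cases. In particular, under the mixing condition of \cite{AS} with any $\beta>0$, and with no integrability at all, we obtain homogenization of \eqref{first} and \eqref{perc} for every $\gamma>1$ and of \eqref{visc} for every $\gamma\geq2$. We also obtain it for \eqref{visc} with any $\gamma>1$ if $W$ has large bare spots, as Poisson potentials with arbitrary marks do. For general $H$ we prove \emph{locally uniform} convergence under the critical moment $\alpha=d/\gamma$. For $d\geq2$ this contains the main theorem of \cite{AS}, and it reaches the endpoint at which the result of \cite{AT1} for merely ergodic media was expected there to fail.

One would like to say simply that mixing implies homogenization. Theorem~\ref{NEG} shows that this is false, even for a first-order equation with finite range of dependence. It also shows that mixing cannot be dropped along with the moments, and that the exponent $d/\gamma$ is sharp for locally uniform convergence. Among the model equations, one case remains unsettled: for \eqref{visc} with $1<\gamma<2$, without bare spots and without the critical moment, we only have the two bounds of Theorem~\ref{MAIN}.

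\medskip

In bounded media, homogenization is due to Souganidis \cite{S} and Rezakhanlou and Tarver \cite{RT} for first-order equations, and to Lions and Souganidis \cite{LS} and Kosygina, Rezakhanlou and Varadhan \cite{KRV} for viscous ones. For $\gamma=2$, equation \eqref{visc} describes Brownian motion in a random potential. This was studied by Sznitman \cite{Sz} for Poisson obstacles and by Boivin and L\^e \cite{BL} for stationary potentials. Bazaes, Mielke and Mukherjee \cite{BMM} homogenize Bellman equations on continuum percolation clusters, under a moment condition and likewise in a sense weaker than locally uniform convergence. Results without moments are known for lattice models with independent weights: see Cox and Durrett \cite{CD} and Cerf and Th\'eret \cite{CT} for first passage percolation, and Mourrat \cite{M} for the random walk in a random potential. These are the closest precedents for our theorems. They work with paths that avoid the bad sites, whereas we modify subsolutions directly, which lets us treat degenerate controlled diffusions.

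\medskip

Section~\ref{PL} contains the hypotheses, and Section~\ref{MR} the results and an outline of the proof. In Section~\ref{GEO} we analyze the set on which the coefficients are large. The effective Hamiltonian is constructed in Section~\ref{EH}. The three theorems are proved in Sections~\ref{PH}, \ref{BOT} and~\ref{EX}. Two auxiliary lemmata are in Appendix~\ref{APP}.

\section{Preliminaries}\label{PL}

\subsection{Notation and conventions}
Differential inequalities are understood in the viscosity sense \cite{CIL}. We write $B_r(y)$ for the open ball, $B_r:=B_r(0)$, and
\[
F[w]:=-\tr\big(A(y)D^2w\big)+H(Dw,y).
\]
The variable $\omega$ is usually omitted. As in \cite{AS}, we omit the routine verifications of measurability. A function $u^\ep$ solves the equation in \eqref{HJ} if and only if $U(y,s):=\ep^{-1}u^\ep(\ep y,\ep s)$ solves
\begin{equation}\label{unit}
U_s+F[U]=0.
\end{equation}

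\subsection{Assumptions on the coefficients}
The probability space carries an ergodic group $(\tau_y)_{y\in\Rd}$ of measure-preserving maps, and all coefficients are stationary with respect to it. We fix $\gamma>1$, $C_0\geq1$ and two stationary processes $a$ and $V$ with continuous paths such that $0<a\leq1\leq V$. We assume that $A=\Sigma\Sigma^t$ with $\|\Sigma\|_{C^{0,1}(\Rd)}\leq C_0$, that $H$ is convex in $p$, and that
\begin{gather}
a(y)|p|^\gamma-V(y)\leq H(p,y)\leq C_0(1+|p|^\gamma),\label{Hbound}\\
|H(p,y)-H(p',y)|\leq C_0(1+|p|+|p'|)^{\gamma-1}|p-p'|,\label{Hp}\\
|H(p,y)-H(p,z)|\leq\Big(C_0|p|^\gamma+\sup_{[y,z]}V\Big)|y-z|.\label{Hy}
\end{gather}
These hypotheses are in force throughout. In the setting of \cite{AS}, $a$ is constant. For \eqref{visc} and \eqref{first} with $W\in C^1$, one takes $a=1$ and $V=1+W+|DW|$.

The local size of the coefficients is measured by the continuous stationary process
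\[
K(y):=\underline a^{-2/(\gamma-1)}+\big(\overline V/\underline a\big)^{1/\gamma},\qquad\text{where }\ \underline a:=\min_{\overline B_4(y)}a,\quad\overline V:=\max_{\overline B_4(y)}V.
\]
If $a$ is constant, then $K$ is comparable to $\overline V^{1/\gamma}$. We let $\Lip_\kappa$ be the set of functions on $\Rd$ which, for every $y$, are $\kappa K(y)$-Lipschitz in $B_2(y)$. This set is convex and, modulo constants, compact for locally uniform convergence.

For open $O\subseteq\Rd$, let $\mathcal G(O)$ be the $\sigma$-algebra generated by the restriction of $(a,V)$ to $O$, and set
\[
\alpha(O,O'):=\sup\big\{|\Prob[G\cap G']-\Prob[G]\Prob[G']|:G\in\mathcal G(O),\ G'\in\mathcal G(O')\big\}.
\]
We use two mixing conditions. In both, $\beta>0$ is arbitrary, and we may suppose that $\beta\leq1$. The first involves only pairs of balls:
\begin{equation}\label{mix}
\alpha(B_r(x),B_r(x'))\leq C_0r^{-\beta}\qquad\text{whenever }r\geq1\text{ and }|x-x'|\geq3r.
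\end{equation}
The second, which implies the first, is the uniform condition of \cite{AS}:
\begin{equation}\label{umix}
\alpha(O,O')\leq C_0\dist(O,O')^{-\beta}\qquad\text{for all open }O,O'.
\end{equation}

\subsection{Facts from viscosity solution theory}
We use the following deterministic results.
\begin{enumerate}
\item[(F1)] The comparison principle holds for \eqref{unit} in bounded cylinders if the subsolution or the supersolution is Lipschitz in space \cite[Proposition 1.4]{D}.
\item[(F2)] Convex combinations of continuous subsolutions of \eqref{unit} which are locally Lipschitz in space are subsolutions. Likewise, $F[w_i]\leq\mu_i$ implies $F[\theta w_1+(1-\theta)w_2]\leq\theta\mu_1+(1-\theta)\mu_2$ for locally Lipschitz $w_i$ and $\theta\in[0,1]$. See the proof of \cite[Lemma A.1]{AS}, in which the gradient variables now stay bounded.
\item[(F3)] Let $U$ be a continuous solution of \eqref{unit} in $B_4(y)\times[0,t]$ with $U_s\geq-k$ and $|DU(\cdot,0)|+|D^2U(\cdot,0)|\leq k$. Then $|DU|\leq\kappa K(y)$ in $B_2(y)\times[0,t]$, where $\kappa$ depends only on $k,d,\gamma,C_0$. See \cite[Proposition 3.5]{AT2} and \cite[Proposition 1.6]{D}.
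\item[(F4)] If $1/a$ and $V$ are bounded, then \eqref{unit} has a Lipschitz solution, bounded on bounded time intervals, for each smooth initial datum in $W^{2,\infty}(\Rd)$, and comparison holds between this solution and bounded sub- and supersolutions \cite{D}.
\end{enumerate}

\section{The main results and proof overview}\label{MR}

We call $\lambda\in\R$ \emph{admissible} if, almost surely, for every $\mu>\lambda$ there exists $\psi\in\bigcup_\kappa\Lip_\kappa$ such that $F[\psi]\leq\mu$ in $\Rd$ and $\psi$ differs from a globally Lipschitz function by $o(|y|)$ as $|y|\to\infty$. The choice $\psi=0$ shows that
\[
\lambda_0:=\esssup_\Omega H(0,0,\cdot)
\]
is always admissible. Given $\Hb$ and $u_0$, we denote by $u$ the solution of \eqref{eff}, and by $u_\lambda$ the solution of \eqref{eff} with $\max\{\Hb,\lambda\}$ in place of $\Hb$.

\begin{thm}\label{MAIN}
Assume \eqref{mix}. There exist a convex $\Hb:\Rd\to\R$, with $c|p|^\gamma-C\leq\Hb(p)\leq C_0(1+|p|^\gamma)$ for some $c,C>0$, and a stationary process $Y$ with continuous paths, such that the following holds for each admissible $\lambda$. Almost surely, for every $u_0\in\BUC(\Rd)$, problem \eqref{HJ} has a unique continuous solution $u^\ep$ which is bounded below on bounded time intervals, and for all $R,s>0$,
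\begin{gather}
\limsup_{\ep\to0}\,\sup\big\{(u^\ep-u)(x,t):|x|\leq R,\ 0\leq t\leq R,\ Y(x/\ep)\leq s\big\}\leq0,\label{upper}\\
\liminf_{\ep\to0}\,\inf\big\{(u^\ep-u_\lambda)(x,t):|x|\leq R,\ 0\leq t\leq R\big\}\geq0.\label{lower}
\end{gather}
\end{thm}

We say that \eqref{HJ} \emph{homogenizes} if these conclusions hold with $u_\lambda=u$, as they do when $\min\Hb$ is admissible. In that case $u^\ep(0,t)\to u(0,t)$ almost surely. Moreover $\sup_{t\leq R}|u^\ep-u|\to0$ in measure on $B_R$, because the set $\{x\in B_R:Y(x/\ep)>s\}$ has limiting measure $|B_R|\,\Prob[Y(0)>s]$. Even if $\min\Hb$ is not admissible, $u_{\lambda_0}$ and $u$ coincide in the domain of dependence of any ball in which a Lipschitz $u_0$ is affine with a slope $p$ such that $\Hb(p)\geq\lambda_0$.

\begin{thm}\label{FLAT}
Under \eqref{mix}, problem \eqref{HJ} homogenizes in each of the following cases.
\begin{enumerate}
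\item[(a)] $H(p,y)\geq H(0,y)$ for all $p,y$, and either $A\equiv0$ or $H(0,\cdot)$ is constant.
\item[(b)] $H(p,y)=\widetilde H(p)-W(y)$, where $\widetilde H\geq\widetilde H(0)=0$ is deterministic, $W\geq0$, and $\Prob[\sup_{B_R}W\leq\delta]>0$ for all $R,\delta>0$.
\end{enumerate}
Under \eqref{umix}, it also homogenizes in each of the following cases.
\begin{enumerate}
\item[(c)] $\gamma\geq2$, $A\geq c_0I$ and $H(p,y)=H_0(p,y)-W(y)$, where $W\geq0$ and $c_0|p|^\gamma-C_0\leq H_0\leq C_0(1+|p|^\gamma)$ for a constant $c_0>0$.
\item[(d)] $\E[K(0)^d]<\infty$. In this case $u^\ep\to u$ locally uniformly in $\Rd\times[0,\infty)$, almost surely.
\end{enumerate}
\end{thm}

\begin{thm}\label{NEG}
Let $d\geq2$. In each of the following examples, $a$ is constant.
\begin{enumerate}
\item[(i)] There is a medium with finite range of dependence, $A\equiv0$ and $\gamma=2$ such that, for $u_0=0$, almost surely $u^\ep(\cdot,1)$ has no limit in measure on $B_1$.
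\item[(ii)] There are a smooth stationary ergodic $W\geq0$ and $u_0\in\BUC(\Rd)$ such that the same is true of the value function solving \eqref{first} with $\gamma=2$.
\item[(iii)] Let $W(y)=\sum_xm_x\zeta(y-x)$, where $x$ runs over a Poisson process, the marks $m_x\geq1$ are i.i.d., and $\zeta\in C_c^\infty(B_2;[0,1])$ equals $1$ on $B_1$. Then \eqref{visc} and \eqref{first} homogenize for all $\gamma>1$ and every law of the marks. The convergence is locally uniform if and only if $\E[m_x^{d/\gamma}]<\infty$.
\end{enumerate}
\end{thm}

The proof begins with a decomposition of the set where $K$ is large into islands, each far from the remaining islands of its own and of larger sizes. This is the method of sparse sets of G\'acs \cite{G}, in the form used in \cite{DRS}. Flattening a function on each island with a logarithmic cutoff defines a linear operator $T$ which maps $\Lip_\kappa$ into globally Lipschitz functions.

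We then apply the subadditive ergodic theorem, in the spirit of Dal Maso and Modica \cite{DM}, to the largest mean slope of $Tw$ among subsolutions $w$. This quantity is bounded, so no moments are needed. It yields $\Hb$, the upper bound \eqref{upper}, and approximate subcorrectors. For the last of these we use exposed points, an idea we take from \cite{AT1}.

The main difficulty is the lower bound. A subcorrector may be arbitrarily large on an island, and it cannot be truncated, since the minimum of two subsolutions of a second-order equation need not be a subsolution. Instead we replace it by the reference function $\psi$, but only on the islands which are very large or very tall. Two features of the cutoffs make this possible. They vary so slowly that the errors from all scales have a small sum, and they are constant on all smaller islands, where the gradients are not controlled.

\section{The geometry of the bad set}\label{GEO}

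In Sections~\ref{GEO}--\ref{BOT} we assume \eqref{mix}.

\subsection{Islands}
Set $q:=8d^2$ if \eqref{umix} holds, and $q:=\beta/2$ otherwise. Given a large $r_0$, define
\[
\sigma:=\frac\beta{8d+4q},\qquad r_{j+1}:=r_j^{1+\sigma},\qquad R_j:=\frac{r_{j+1}}{100},\qquad\eta_j:=\frac1{\log r_j}.
\]
Note that $\sum_{j\geq J}\eta_j\leq C\eta_J$. We take $r_0$ large, depending only on $d,\beta,C_0$, and then choose $M_j\uparrow\infty$ such that $\Prob[\sup_{B_{r_j}}K\geq M_j]\leq\frac12r_j^{-q}$.

We define closed sets $\B_0\supseteq\B_1\supseteq\cdots$, starting from $\B_0:=\{K\geq M_0\}$. Call $x\in\B_j$ \emph{isolated} if
\begin{equation}\label{annulus}
\B_j\cap\{y:r_j<|y-x|<R_j\}=\emptyset.
\end{equation}
The distance between two isolated points is at most $r_j$ or at least $R_j$, so these points fall into well-separated compact classes. Let $\C_j$ consist of the lexicographically least point of each class, and put
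\[
\B_{j+1}:=\Big(\B_j\setminus\bigcup_{x\in\C_j}\overline B_{r_j}(x)\Big)\cup\{K\geq M_{j+1}\}.
\]
This set is closed by \eqref{annulus}. Because of the last term, a small island on which $K$ is very large is counted again at later levels. The construction commutes with translations. By induction, whether $y\in\B_j$ is determined by $(a,V)$ in $B_{r_j/20}(y)$.

For $x\in\C_j$ we call $B_{2r_j}(x)$ a \emph{core} of level $j$. The \emph{holes} are the connected components of $\bigcup_j\bigcup_{x\in\C_j}B_{R_j/3}(x)$. Finally, let
\[
\ell(y):=\min\big\{r_j:\dist(y,\B_i)>r_{i+1}\text{ for all }i\geq j\big\}.
\]

\begin{lem}\label{islands}
There is $\nu<1$, with $\nu<1/(2d)$ under \eqref{umix}, such that almost surely:
\begin{enumerate}
\item[(i)] $\ell(y)\leq C(\omega)(1+|y|)^\nu$ for all $y$;
\item[(ii)] every point of $\B_J$ lies in $\overline B_{r_j}(x)$ for some $j\geq J$ and $x\in\C_j$;
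\item[(iii)] a hole containing $y$ has diameter at most $\ell(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p_j:=\Prob[\B_j\cap B_{r_j/10}\neq\emptyset]$. We claim that $p_j\leq r_j^{-q}$, which is true for $j=0$. If $\B_{j+1}$ meets $B_{r_{j+1}/10}$, then either $K\geq M_{j+1}$ somewhere in this ball, or $B_{r_{j+1}}$ contains two points of $\B_j$ at distance greater than $r_j$. Cover $B_{r_{j+1}}$ by $Cr_j^{d\sigma}$ balls of radius $r_j/10$. The probability that $\B_j$ meets two given balls whose centers are at least $4r_j/5$ apart is at most $p_j^2+Cr_j^{-\beta}$ by \eqref{mix}. Under \eqref{umix} it is at most $p_j^2+Cr_j^{-\beta}p_j$, by Lemma~\ref{bradley}. For either value of $q$, the induction hypothesis bounds it by $Cr_j^{-q-\beta/2}$. Since $(2d+q)\sigma=\beta/4$ and $r_0$ is large,
\[
p_{j+1}\leq Cr_j^{2d\sigma-q-\beta/2}+\tfrac12r_{j+1}^{-q}\leq r_{j+1}^{-q}.
\]

Let $b:=1+q/(2d)$, so that $b>1+\sigma$. The probability that $\B_j$ meets $B_{r_j^b}$ is at most $Cr_j^{-q/2}$, so almost surely this happens for only finitely many $j$. For large $n$, let $j$ be the least index with $r_j^b\geq2n$. Then $\dist(B_n,\B_i)\geq r_i^b/2>r_{i+1}$ for all $i\geq j$, and $r_j\leq(2n)^{(1+\sigma)/b}$. This gives (i) with $\nu:=(1+\sigma)/b$. For (ii), take the last $j$ such that the point belongs to $\B_j$.

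For (iii), we check that the components of the union of the balls $B_{R_i/3}(x)$ of levels $i\leq j$ have diameter at most $R_j$. The balls of level $j$ are at least $R_j/3$ apart, while by induction the components formed by the lower levels have diameter at most $R_{j-1}<R_j/6$. Thus a component contains at most one ball of level $j$, and its diameter is at most $2R_j/3+2R_{j-1}$. If $\ell(y)=r_j$, then the component of $y$ formed by the levels below $j$ meets no ball of a higher level, so it is the hole containing $y$.
\end{proof}

Let $O_n$ be the union of $B_n$ and the holes which meet it. For large $n$,
\begin{equation}\label{shell}
B_n\subseteq O_n\subseteq B_{2n},\qquad\text{and $\partial O_n$ meets no hole, so that }K<M_0\text{ on }\partial O_n.
\end{equation}

\subsection{Flattening}
Choose a smooth $\vartheta_j:[0,\infty)\to[0,1]$ which vanishes on $[0,3r_j]$, equals $1$ on $[R_j/4,\infty)$, and satisfies $t|\vartheta_j'(t)|+t^2|\vartheta_j''(t)|\leq C\eta_j$. A suitable function of $\log t$ will do. Define
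\[
\pi_j(y):=x+\vartheta_j(|y-x|)(y-x)\qquad\text{for }y\in B_{R_j/3}(x),\ x\in\C_j,
\]
and $\pi_j(y):=y$ elsewhere. Then $\pi_j$ has Lipschitz constant at most $1+C\eta_j$, and $|D^2\pi_j|\leq C\eta_j/r_j$. Hence $\Pi_j:=\pi_{j-1}\circ\cdots\circ\pi_0$, with $\Pi_0$ the identity, satisfies $|D\Pi_j|+|D^2\Pi_j|\leq C$ and moves points by at most $r_j/100$. Moreover $\Pi_j$ is constant on every core of level $i<j$, because $\Pi_i$ maps $B_{2r_i}(x)$ into $B_{3r_i}(x)$, where $\pi_i$ is constant.

For $x\in\C_j$, set $\theta_x(y):=\vartheta_j(|\Pi_j(y)-x|)$. This function vanishes on $B_{2r_j}(x)$, equals $1$ outside a compact subset of $B_{R_j/3}(x)$, is constant on each core of lower level, and satisfies
\begin{equation}\label{cutoff}
|y-x|\big(|D\theta_x(y)|+|D^2\theta_x(y)|\big)\leq C\eta_j.
\end{equation}
Let $x^\sharp:=x+2r_je_1$. We define linear operators by $T_0f:=f$ and
\[
T_{j+1}f:=\theta_x\,T_jf+(1-\theta_x)\,T_jf(x^\sharp)\quad\text{in }B_{R_j/3}(x),\ x\in\C_j,\qquad T_{j+1}f:=T_jf\quad\text{elsewhere}.
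\]
The value $T_jf(y)$ no longer changes once $r_j\geq\ell(y)$, and we call the limit $Tf(y)$.

\begin{lem}\label{extension}
We have $Tf=f$ outside the holes. The value $Tf(y)$ is a convex combination, with weights independent of $f$, of finitely many values of $f$ in $B_{\ell(y)}(y)\setminus\B_0$. If $f$ is locally Lipschitz and $|Df|\leq L$ a.e.\ outside $\B_0$, then $Tf$ is $2L$-Lipschitz in $\Rd$.
\end{lem}

\begin{proof}
The first claim is clear. By induction, $T_jf(y)$ is a convex combination of values of $f$ in $B_{r_j/10}(y)$, and it uses only points outside $\B_0$ if $y\notin\B_j$. Indeed $x^\sharp\notin\B_j$, and a point of $\B_j\setminus\B_{j+1}$ lies in a core of level $j$, where the cutoff vanishes. This proves the second claim.

Suppose that $|DT_jf|\leq L_j$ outside $\B_j$. Since $d\geq2$, a point $y$ of the annulus in \eqref{annulus} can be joined to $x^\sharp$, within the annulus, by a curve of length at most $C|y-x|$. Hence
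\begin{equation}\label{osc}
|T_jf(y)-T_jf(x^\sharp)|\leq CL_j|y-x|\qquad\text{if }r_j<|y-x|<R_j.
\end{equation}
The function $T_{j+1}f$ is constant on the cores of level $j$. By \eqref{cutoff} and \eqref{osc}, its gradient is thus bounded by $L_{j+1}:=(1+C\eta_j)L_j$ outside $\B_{j+1}$. As $r_0$ is large, $L_j\leq2L$ for all $j$. Each bounded set misses $\B_j$ for large $j$, and the last claim follows.
\end{proof}

Let $Y$ be a stationary process with continuous paths which dominates $\ell(y)\sup_{B_{\ell(y)}(y)}K$. To obtain one, take the supremum of this quantity over unit balls and average it over unit balls. Then
\begin{equation}\label{Ybound}
|f-Tf|\leq\kappa Y\quad\text{and}\quad|DTf|\leq2\kappa M_0\qquad\text{for all }f\in\Lip_\kappa.
\end{equation}

To measure errors in the viscosity sense we use a pointwise seminorm. Let $[f]_z$ be the infimum of those $\delta$ for which there is $\xi\in\Rd$ with $|\xi|\leq\delta$ and
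\[
|f(y)-f(z)-\xi\cdot(y-z)|\leq\delta|y-z|^2\qquad\text{for $y$ near $z$}.
\]
If $\theta$ is smooth and $g$ is $L$-Lipschitz near $z$, then writing $g=g(z)+(g-g(z))$ shows that
\begin{equation}\label{product}
\big[(\theta-\theta(z))g\big]_z\leq\big(|D\theta(z)|+|D^2\theta(z)|\big)\big(|g(z)|+L\big).
\end{equation}

The next lemma is the key step. It modifies $f$ so that it stays within a bounded distance of a Lipschitz function, while near each point it remains a multiple of $f$, up to an arbitrarily small error.

\begin{lem}\label{flatten}
For all $\kappa,\delta>0$ there are a constant $C_{\kappa,\delta}$ and a function $\Theta:\Rd\to[0,1]$ with the following property. For each $f\in\Lip_\kappa$ there is a locally Lipschitz $\tilde f$ such that
\[
|\tilde f-Tf|\leq C_{\kappa,\delta}\quad\text{in }\Rd\qquad\text{and}\qquad\big[\tilde f-\Theta(z)f\big]_z<\delta\quad\text{for every }z\in\Rd.
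\]
\end{lem}

\begin{proof}
Let $L:=\kappa M_0$. For $J$ to be chosen, set
\[
\Theta:=\prod_{j\geq J}\prod_{x\in\C_j}\theta_x,\qquad\tilde f:=Tf+\Theta\,(f-T_Jf).
\]
The product is locally finite. If $\Theta(y)>0$, then $y$ lies in no core of level $j\geq J$, so $\dist(y,\B_J)\geq r_J$ by Lemma~\ref{islands}(ii). Thus $K<M_J$ in $B_{r_J}(y)$, and $|f-T_Jf|(y)\leq\kappa M_Jr_J$. This gives the first estimate.

For the second, write
\begin{equation}\label{split}
\tilde f-\Theta(z)f=\big(Tf-\Theta(z)T_Jf\big)+(\Theta-\Theta(z))(f-T_Jf).
\end{equation}
If $z\in B_{R_j/3}(x)$ with $x\in\C_j$, then, near $z$ and up to a constant,
\[
T_{j+1}f-\theta_x(z)T_jf=(\theta_x-\theta_x(z))\big(T_jf-T_jf(x^\sharp)\big).
\]
Either $\theta_x$ vanishes near $z$, or $z$ lies in the annulus in \eqref{annulus}. In both cases the seminorm at $z$ of this function is at most $CL\eta_j$, by \eqref{cutoff}, \eqref{osc} and \eqref{product}. If $z$ is in no such ball, then $T_{j+1}f=T_jf$ near $z$. Summing over $j\geq J$, we find that the first term in \eqref{split} has seminorm at most $CL\eta_J$.

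The second term vanishes near $z$ if $z$ lies in a core. Indeed, $\Theta$ is constant on cores of level below $J$ and zero on the others. If $z$ lies in no core, then $z\notin\B_0$, so $f$ and $T_Jf$ are $2L$-Lipschitz near $z$. Also, by \eqref{osc},
\[
|f-T_Jf|(z)\leq\sum_{j<J}CLR_j\leq CLr_J.
\]
By \eqref{cutoff}, $|D\Theta|+|D^2\Theta|\leq C\eta_J/r_J$. So \eqref{product} bounds the seminorm of the second term by $CL\eta_J$ as well. It remains to take $J$ large.
\end{proof}

\subsection{The unique solvability of \eqref{HJ}}

\begin{prop}\label{WP}
Almost surely, for each $\ep\in(0,1]$ and $u_0\in\BUC(\Rd)$, problem \eqref{HJ} has a unique continuous solution which is bounded below on bounded time intervals. The map $u_0\mapsto u^\ep$ preserves order and is a contraction in $L^\infty$. If $u_0\in W^{2,\infty}(\Rd)$ is smooth, then there are $k$ and $\kappa$, independent of $\ep$, such that $U(y,s)=\ep^{-1}u^\ep(\ep y,\ep s)$ satisfies
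\begin{equation}\label{Ureg}
U_s\geq-k\qquad\text{and}\qquad U(\cdot,s)\in\Lip_\kappa\quad\text{for all }s\geq0.
\end{equation}
\end{prop}

\begin{proof}
Let $u_0$ be smooth. Replace $H$ by $\chi_nH+(1-\chi_n)C_0(1+|p|^\gamma)$, where $\chi_n$ is a cutoff equal to $1$ on $B_n$, and let $U_n$ be the solution given by (F4). By \eqref{Hbound}, $U_n(\cdot,0)-ks$ is a subsolution for some $k$ independent of $n$ and $\ep$. Comparing $U_n$ with it, and then with time translates of $U_n$, gives $(U_n)_s\geq-k$. The $U_n$ are locally bounded by Lemma~\ref{barrier}(i) and locally equi-Lipschitz in space by (F3). The usual comparison with quadratic barriers then makes them locally equicontinuous in time. A limit point is a solution satisfying \eqref{Ureg}.

Next, let $U$ and $U'$ be a continuous subsolution and supersolution of \eqref{unit} on a bounded time interval, with bounded initial values $U(\cdot,0)\leq U'(\cdot,0)$. Suppose that $U'$ is bounded below and that one of the two is locally Lipschitz in space. By convexity,
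\[
U^\delta:=(1-\delta)U-\delta\big((1+|y|^2)^{1/2}+Cs+C\big)
\]
is a subsolution lying below $U'$ initially, if $C$ is large. By Lemma~\ref{barrier}(i), $U$ is bounded above on $\{K<M_0\}$. Hence \eqref{shell} gives $U^\delta\leq U'$ on $\partial O_n$ for large $n$. Applying (F1) in $O_n$, and letting $n\to\infty$ and then $\delta\to0$, we get $U\leq U'$. All the remaining claims follow by approximating $u_0$ uniformly, from above and from below, by smooth data.
\end{proof}

\section{The effective Hamiltonian}\label{EH}

\subsection{The slopes of subsolutions}
For $\mu\in\Q$ and $\kappa\in\N$, let
\[
\Sub(\mu,\kappa):=\{w\in\Lip_\kappa:F[w]\leq\mu\text{ in }\Rd\}.
\]
By ergodicity this set is either almost surely empty or almost surely nonempty. For a box $Q$ and $e\in\Rd$, define
\[
N(Q,e):=\sup_{w\in\Sub(\mu,\kappa)}\int_Qe\cdot DTw\,dy.
\]
In the nonempty case, $N$ is stationary and subadditive in $Q$. By \eqref{Ybound}, $|N(Q,e)|\leq2\kappa M_0|e||Q|$, and a translation changes $N$ by at most $2\kappa M_0|e|$ times the volume of the symmetric difference. Let $Q_t:=(-t,t)^d$. The multiparameter subadditive ergodic theorem \cite{AK} shows that
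\begin{equation}\label{AKlim}
|Q_t|^{-1}N(Q_t,e)\to\overline N(e)\qquad\text{as }t\to\infty,
\end{equation}
almost surely and in $L^1$. The limit is invariant under translations, hence deterministic. Since $|Q|^{-1}N$ is uniformly Lipschitz in $e$, one event of full probability serves for all $e$. The function $\overline N$ is sublinear, so it is the support function of a nonempty compact convex set $P(\mu,\kappa)\subseteq\Rd$. If $\Sub(\mu,\kappa)$ is empty, we put $P(\mu,\kappa):=\emptyset$ and $\overline N:=-\infty$. The sets $P(\mu,\kappa)$ increase with $\mu$ and $\kappa$.

The next two lemmata hold on a single event of full probability, for all $\mu\in\Q$ and $\kappa\in\N$.

\begin{lem}\label{slopes}
Let $O$ be an open cube, $t_n\to\infty$ and $\delta_n\to0$. Suppose that $w_n\in\Lip_\kappa$ satisfies $F[w_n]\leq\mu+\delta_nY$ in $t_nO$, and that $t_n^{-1}(Tw_n)(t_n\,\cdot)\to\overline w$ uniformly in $O$. Then $D\overline w\in P(\mu,\kappa)$ a.e.\ in $O$.
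\end{lem}

\begin{proof}
Fix $e\in\Q^d\setminus\{0\}$ and $Q=Q_t$ with $t\in\N$, and let $L:=3\kappa M_0|e|$. For $\rho\in\N$, let $N_\rho(z)$ be the larger of $-L|Q|$ and
\[
\sup\Big\{\int_{z+Q}e\cdot DTw\,dy:\ w\in\Lip_\kappa,\ F[w]\leq\mu+Y/\rho\text{ in }B_\rho(z)\Big\}.
\]
This is a bounded stationary process. The integral is continuous under locally uniform convergence of $w$, by Lemma~\ref{extension} and the divergence theorem. By the compactness of $\Lip_\kappa$ and the stability of subsolutions, $N_\rho(0)$ decreases to $\max\{N(Q,e),-L|Q|\}$ as $\rho\to\infty$.

Let $O'$ be a cube compactly contained in $O$. For large $n$, the function $w_n$ is a competitor for $N_\rho(z)$ at every $z\in t_nO'$. Averaging over these $z$ and using the ergodic theorem, we obtain
\[
|Q|\fint_{O'}e\cdot D\overline w\,dx\leq\E[N_\rho(0)].
\]
Letting $\rho\to\infty$ and then $t\to\infty$ gives $\fint_{O'}e\cdot D\overline w\leq\max\{\overline N(e),-L\}$. The left side exceeds $-L$ by \eqref{Ybound}, so it is at most $\overline N(e)$. As $O'$ and $e$ are arbitrary, the lemma follows.
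\end{proof}

\begin{lem}\label{subcorr}
For each $p\in P(\mu,\kappa)$ there are $w_t\in\Sub(\mu,\kappa)$ such that
\[
\sup_{y\in Q_t}|Tw_t(y)-p\cdot y|=o(t)\qquad\text{as }t\to\infty.
\]
\end{lem}

\begin{proof}
The set of $p$ with this property is closed, and it is convex by (F2) and the linearity of $T$. A compact convex set is the closed convex hull of its exposed points \cite[Theorem 18.7]{R}. We may therefore assume that, for some $e$, the point $p$ is the only one in $P(\mu,\kappa)$ with $e\cdot p=\overline N(e)$. Choose $w_t$ attaining $N(Q_t,e)$ to within $1$, with $Tw_t(0)=0$. Let $\overline w$ be any limit point of the equi-Lipschitz functions $t^{-1}(Tw_t)(t\,\cdot)$ on $Q_1$. Then $D\overline w\in P(\mu,\kappa)$ a.e.\ by Lemma~\ref{slopes}, and $\fint_{Q_1}e\cdot D\overline w=\overline N(e)$ by \eqref{AKlim}. Hence $D\overline w=p$ a.e., and $\overline w(x)=p\cdot x$.
\end{proof}

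\subsection{The definition of $\Hb$ and its properties}
We define
\[
\Hb(p):=\inf\big\{\mu\in\Q:p\in P(\mu,\kappa)\text{ for some }\kappa\in\N\big\}.
\]

\begin{prop}\label{Hprop}
The function $\Hb$ is convex, $c|p|^\gamma-C\leq\Hb(p)\leq C_0(1+|p|^\gamma)$, and
\begin{equation}\label{minH}
\min\Hb=\inf\big\{\mu\in\Q:\Sub(\mu,\kappa)\neq\emptyset\text{ for some }\kappa\big\}.
\end{equation}
\end{prop}

\begin{proof}
For convexity, take convex combinations of the functions given by Lemma~\ref{subcorr}, and apply (F2) and Lemma~\ref{slopes}. For the upper bound, apply Lemma~\ref{slopes} to $w(y)=p\cdot y$, for which $|Tw-w|\leq|p|\ell=o(|y|)$.

For the lower bound, let $p\in P(\mu,\kappa)$, take $w_t$ from Lemma~\ref{subcorr}, and set
\[
w_t^*(y):=\fint_{B_{1/2}(y)}\max_{\overline B_1(z)}w_t\,dz.
\]
Outside $\B_0$ we have $|w_t^*-w_t|\leq2\kappa M_0$ and, by Lemma~\ref{barrier}(ii), $|Dw_t^*|\leq C(1+\mu_+)^{1/\gamma}$ with $C$ independent of $\kappa$. By Lemma~\ref{extension}, $Tw_t$ is within $2\kappa M_0$ of the $2C(1+\mu_+)^{1/\gamma}$-Lipschitz function $Tw_t^*$. Therefore $|p|\leq2C(1+\mu_+)^{1/\gamma}$, and $\Hb(p)\geq c|p|^\gamma-1$ for large $|p|$. A convex function with values in $[-\infty,\infty)$ which is finite somewhere is finite everywhere, and the lower bound follows. Formula \eqref{minH} is immediate from the definitions.
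\end{proof}

\section{The proof of homogenization}\label{PH}

We now prove Theorem~\ref{MAIN}. By the contraction property in Proposition~\ref{WP}, and the same property of the limiting problems, we may assume that $u_0\in W^{2,\infty}(\Rd)$ is smooth. We fix $\omega$ for which the results above hold.

\subsection{The upper bound}
Let $U$, $k$ and $\kappa\in\N$ be as in \eqref{Ureg}, and set
\[
\hat u^\ep(x,t):=\ep\,(TU)(x/\ep,t/\ep),
\]
where $T$ acts in the space variable. By \eqref{Ureg} and Lemma~\ref{barrier}(i),
\[
|U(y,s)-U(y,s')|\leq C(1+|s-s'|)\qquad\text{for }y\notin\B_0.
\]
By Lemma~\ref{extension}, $TU$ satisfies the same bound at every $y$ and is Lipschitz in $y$. Also $\hat u^\ep(\cdot,0)\to u_0$ locally uniformly, by Lemma~\ref{islands}(i). Thus each sequence $\ep\to0$ has a subsequence along which $\hat u^\ep$ converges locally uniformly to a Lipschitz function $\overline u$ with $\overline u(\cdot,0)=u_0$.

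Let $\overline u$ be differentiable at $(x_0,t_0)$, where $t_0>0$, and let $\mu>-\overline u_t(x_0,t_0)$ be rational. For small $r>0$ we have $\overline u(x,t_0)-\overline u(x,t_0+r)<\mu r$ on the closure of $O:=x_0+Q_r$. Consider
\[
w^\ep(y):=\fint_{t_0/\ep}^{(t_0+r)/\ep}U(y,s)\,ds,
\]
which belongs to $\Lip_\kappa$. By (F2) and stability, moving averages of $U$ in time are subsolutions of \eqref{unit}. They are $C^1$ in time, so the inequality can be restricted to a time slice. Using \eqref{Ybound}, we obtain for small $\ep$ in the subsequence
\[
F[w^\ep]\leq\frac\ep r\Big(U\big(y,\tfrac{t_0}\ep\big)-U\big(y,\tfrac{t_0+r}\ep\big)\Big)\leq\mu+\frac{2\kappa\ep}rY\qquad\text{in }\ep^{-1}O.
\]
By Lemma~\ref{slopes}, the gradient of $\fint_{t_0}^{t_0+r}\overline u(\cdot,t)\,dt$ lies in $P(\mu,\kappa)$ a.e.\ in $O$, and hence so does its mean over $O$. By the divergence theorem and differentiability, this mean tends to $D\overline u(x_0,t_0)$ as $r\to0$. As $P(\mu,\kappa)$ is closed, $\Hb(D\overline u(x_0,t_0))\leq\mu$.

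We have shown that $\overline u_t+\Hb(D\overline u)\leq0$ almost everywhere. Since $\Hb$ is convex, this also holds in the viscosity sense, and $\overline u\leq u$ by comparison. Consequently
\begin{equation}\label{hatupper}
(\hat u^\ep-u)_+\to0\qquad\text{locally uniformly in }\Rd\times[0,\infty).
\end{equation}
Since $|u^\ep-\hat u^\ep|\leq\kappa\ep Y(x/\ep)$, this proves \eqref{upper}.

\subsection{The lower bound}
\emph{Step 1: Subcorrectors which are controlled everywhere.}
Let $p\in\Rd$, let $\mu>\max\{\Hb(p),\lambda\}$ be rational, and let $\delta>0$. We construct locally Lipschitz functions $\tilde w_t$ such that
\begin{equation}\label{tildew}
\sup_{y\in Q_t}|\tilde w_t(y)-p\cdot y|=o(t),
\end{equation}
and such that, whenever a smooth $\chi$ touches $\tilde w_t$ from above at $z$, there is $\xi$ with $|\xi|\leq\delta$ and
\begin{equation}\label{tildeeq}
-\tr\big(A(z)D^2\chi(z)\big)+H(D\chi(z)-\xi,z)\leq\mu+C\delta.
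\end{equation}
Here $C$ depends only on $d$ and $C_0$.

Take $\psi$ from the definition of admissibility and $w_t$ from Lemma~\ref{subcorr}, both at level $\mu$. Since $\psi$ is a Lipschitz function plus $o(|y|)$, Lemmata~\ref{islands} and~\ref{extension} give $\psi-T\psi=o(|y|)$. The functions $f_t:=w_t-\psi$ belong to a fixed class $\Lip_\kappa$. Using Lemma~\ref{flatten}, set $\tilde w_t:=\psi+\tilde f_t$. Then
\[
|\tilde w_t-Tw_t|\leq|\psi-T\psi|+C_{\kappa,\delta},
\]
which gives \eqref{tildew}. Given $z$, the function $v:=\Theta(z)w_t+(1-\Theta(z))\psi$ satisfies $F[v]\leq\mu$ by (F2), and $[\tilde w_t-v]_z<\delta$. So if $\chi$ touches $\tilde w_t$ from above at $z$, then for some $|\xi|\leq\delta$ the function $\chi(y)-\xi\cdot(y-z)+\delta|y-z|^2$ touches $v$ from above at $z$, up to a constant. This gives \eqref{tildeeq}.

\medskip

\emph{Step 2: The perturbed test function.}
We use the method of Evans \cite{E}, with the convexity device of \cite{AS} in place of gradient bounds. Let $\underline u$ be the lower half-relaxed limit of $u^\ep$. By \eqref{Ureg} and \eqref{upper}, $u_0-kt\leq\underline u\leq u$. We claim that
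\begin{equation}\label{super}
\underline u_t+\max\{\Hb(D\underline u),\lambda\}\geq0\qquad\text{in }\Rd\times(0,\infty).
\end{equation}
If not, there is a smooth $\varphi$ such that $\underline u-\varphi$ has a strict local minimum, equal to zero, at some $(x_0,t_0)$ with $t_0>0$, and there is a rational $\mu$ such that
\[
-\varphi_t(x_0,t_0)>\mu>\max\{\Hb(p),\lambda\},\qquad p:=D\varphi(x_0,t_0).
\]
For small $\delta>0$, let $\tilde w$ be the function of Step~1 with parameter $(|x_0|+1)/\ep$, and set
\[
\varphi^\ep(x,t):=\varphi(x,t)+(1-\delta)\big(\ep\tilde w(x/\ep)-p\cdot x\big).
\]
By \eqref{tildew}, $\varphi^\ep\to\varphi$ uniformly near $(x_0,t_0)$. We work in a small cylinder around this point in which $|D\varphi-p|\leq\delta$.

Suppose that $\chi$ touches $\varphi^\ep$ from above at a point $(x,t)$ of the cylinder. There $\chi_t=\varphi_t$. With $p_1:=p+(D\chi-D\varphi)/(1-\delta)$, inequality \eqref{tildeeq} gives
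\[
-\ep\tr\big(A(\tfrac x\ep)D^2(\chi-\varphi)\big)+(1-\delta)H(p_1-\xi,\tfrac x\ep)\leq(1-\delta)(\mu+C\delta).
\]
We have $D\chi=(1-\delta)(p_1-\xi)+\delta p_2$ with $|p_2|\leq|p|+2$. By convexity and \eqref{Hbound},
\[
\chi_t-\ep\tr\big(A(\tfrac x\ep)D^2\chi\big)+H(D\chi,\tfrac x\ep)\leq\varphi_t(x,t)+\mu+C\delta+C\ep,
\]
with $C$ independent of $\delta$ and $\ep$. The right side is negative if $\delta$, the cylinder and $\ep$ are small. So $\varphi^\ep$ is a subsolution in the cylinder. On its boundary, $u^\ep-\varphi^\ep\geq c>0$ for small $\ep$, because the minimum is strict. By (F1) the same holds inside, which contradicts $\underline u(x_0,t_0)=\varphi(x_0,t_0)$.

This proves \eqref{super}. By comparison $\underline u\geq u_\lambda$, which is \eqref{lower}. The proof of Theorem~\ref{MAIN} is complete.\qed

\section{The bottom of the effective Hamiltonian}\label{BOT}

To prove Theorem~\ref{FLAT}, we show in each case that $\min\Hb$ is admissible. Throughout this section, $\mu$ and $\kappa$ are such that $\Sub(\mu,\kappa)$ is almost surely nonempty, and $w\in\Sub(\mu,\kappa)$. By \eqref{minH}, $\mu$ can be taken arbitrarily close to $\min\Hb$.

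\subsection{Cases (a) and (b)}
It suffices to show that $\mu\geq\lambda_0$.

In case (a) with $A\equiv0$, we have $H(0,y)\leq H(Dw(y),y)\leq\mu$ almost everywhere, so $\lambda_0\leq\mu$. Suppose instead that $H(0,\cdot)\equiv\lambda_0$. By \eqref{shell} and \eqref{Ybound}, $w=Tw\leq Tw(0)+4\kappa M_0n$ on $\partial O_n$. For a large constant $C$ and all large $n$, the maximum of $w-C|y|^2/n$ over $\overline O_n$ is therefore attained in $O_n$. This gives $\mu\geq\lambda_0-C'/n$, and we let $n\to\infty$.

In case (b) we have $\lambda_0\leq0$, and we argue as in \cite[Section 5.2]{AS}. The function $\phi$ of \eqref{phi} satisfies $|D^2\phi|\leq C(1+\widetilde H(D\phi))$, by the coercivity of $\widetilde H$. The difference $w-R\phi(\cdot/R)$ has a maximum in $B_R$. On the event that $W\leq\delta$ in $B_R$, which has positive probability, we get at this point
\[
\mu\geq-\frac CR\big(1+\widetilde H(D\phi)\big)+\widetilde H(D\phi)-\delta\geq-\frac CR-\delta\qquad\text{for large }R.
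\]
Hence $\mu\geq0$.

\subsection{Case (c)}
We compress the values of $w$ in each hole, and then remove the resulting error with a small elliptic correction. Constants here may depend on $\mu$. We need the inequality
\begin{equation}\label{slack}
H(\theta p,y)\leq\theta H(p,y)+C(1-\theta)-c\,\theta(1-\theta)|p|^\gamma\qquad(0\leq\theta\leq1).
\end{equation}
As $W\geq0$, it is enough to prove it for $H_0$. The growth bounds give
\[
H_0(\theta p,y)-\theta H_0(p,y)\leq2C_0-\tfrac12c_0\theta|p|^\gamma
\]
for $\theta$ at most some $\theta_0\in(0,1/2)$. The left side is convex in $\theta$ and vanishes at $\theta=1$, which takes care of the range $\theta_0\leq\theta\leq1$.

Fix $\delta\in(0,1/4)$. Below we choose $\eta$ small compared to $\delta$, and then $\Lambda$ large.

\medskip

\emph{Step 1: Compression.}
Let $O$ be a hole. Since $w=Tw$ on $\partial O$, the set $w(\partial O)$ lies in an open interval $I$ with $1\leq|I|\leq1+2\kappa M_0\diam O$. Let $\mathfrak m$ be the sum of Lebesgue measure on $I$ and the image under $w$ of Lebesgue measure on $O$. Put
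\[
\rho(s):=\int_\R\exp\Big(-\sqrt{1+\eta^2(s-s')^2}\Big)\,d\mathfrak m(s'),
\]
so that $|\rho'|\leq\eta\rho$, and $\rho\geq c$ on $I$. Let $b$ be smooth, concave and nondecreasing, with $b(t)=t$ on $[0,1/2]$ and $b=1-\delta$ on $[1,\infty)$. For large $\Lambda$ we can define $\Phi$ by
\[
\Phi'=b(\Lambda\rho),\qquad\Phi(s)=(1-\delta)s\quad\text{on }I.
\]
Then $0<\Phi'\leq1-\delta$ and $|\Phi''|\leq\eta\Phi'$. The range of $\Phi$ has length at most $\Lambda\int\rho\leq C\Lambda\eta^{-1}\mathfrak m(\R)$.

Define $\psi_0:=\Phi(w)$ and $\zeta:=1-\delta-\Phi'(w)$, using in each hole its own $\Phi$, and $\Phi(s)=(1-\delta)s$ outside the holes. The definitions agree near the boundaries of the holes, so $\psi_0$ and $\zeta\in[0,1]$ are locally Lipschitz. By Lemma~\ref{islands},
\begin{equation}\label{psi0}
|\psi_0-(1-\delta)Tw|\leq C(\kappa,\Lambda,\eta)\,\ell^d=o(|y|).
\end{equation}
We claim that, for all $z\in\Rd$ and $s_0\in\R$,
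\begin{equation}\label{thin}
\big|\{y\in B_1(z):\zeta(y)>0,\ |\psi_0(y)-s_0|\leq1\}\big|\leq C/\Lambda.
\end{equation}
Each hole meeting $B_1(z)$ contains a unit ball inside $B_3(z)$, so there are boundedly many of them. For one such hole, let $S:=\{s:\Lambda\rho(s)<1,\ |\Phi(s)-s_0|\leq1\}$, and let $S_1$ be the $1$-neighborhood of $S$. On $S_1$ we have $\Lambda\rho\leq3$, hence $\Phi'\geq c\Lambda\rho$, and also $|\Phi-s_0|\leq2$. Thus
\[
4\geq\int_{S_1}\Phi'\geq c\Lambda\int_{S_1}\rho\geq c\Lambda\,\mathfrak m(S),
\]
which proves \eqref{thin}.

\medskip

\emph{Step 2: Correction.}
Let $C_1:=C+|\mu|$, with $C$ from \eqref{slack}, and let $g\in C_c^\infty(-1,1)$ satisfy $g(0)=1$. For $s\in\R$, let $X(\cdot,s)$ be the bounded solution of
\begin{equation}\label{Xeq}
X-\tr\big(A(y)D_y^2X\big)=-C_1\zeta(y)\,g(s-\psi_0(y))\qquad\text{in }\Rd.
\end{equation}
Since $A$ is Lipschitz and uniformly elliptic, $X$ is $C^2$ in $(y,s)$ by Schauder theory. By \eqref{thin}, the right side and its first two derivatives in $s$ have norm at most $C\Lambda^{-1/(2d)}$ in $L^{2d}$ of every unit ball. The Alexandrov estimate on a large ball $B_R(z)$, together with the supersolution $\|X\|_\infty(|y-z|^2+C)/R^2$, gives $\|X\|_\infty\leq C\Lambda^{-1/(2d)}+\frac12\|X\|_\infty$. The same applies to $X_s$ and $X_{ss}$. By the interior $W^{2,2d}$ estimate \cite[Chapter 9]{GT}, we may thus fix $\Lambda$ so large that
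\[
|X|+|X_s|+|X_{ss}|+|D_yX|+|D_yX_s|\leq\eta.
\]

Set $\psi(y):=\psi_0(y)+X(y,\psi_0(y))$. Locally, $\psi=\Psi(y,w(y))$, where $\Psi(y,s):=\Phi(s)+X(y,\Phi(s))$ is $C^2$ and $\theta:=\Psi_s=\Phi'(1+X_s)$ is positive. This change of variables carries test functions to test functions, so we may compute as if $w$ were smooth. For $\eta\leq\delta/2$,
\[
\tfrac12\Phi'\leq\theta\leq1-\tfrac12\delta,\qquad1-\theta\leq\zeta+\delta+\eta,\qquad|\Psi_{ss}|+|D_y\Psi_s|\leq C\eta\theta.
\]
We have $D\psi=\theta Dw+D_yX$. By the chain rule, \eqref{Hp} and $\gamma\geq2$,
\[
F[\psi]\leq-\theta\tr(AD^2w)+H(\theta Dw,y)-\tr(AD_y^2X)+C\eta\big(1+\theta|Dw|^\gamma\big).
\]
At $s=\psi_0(y)$, equation \eqref{Xeq} gives $-\tr(AD^2_yX)\leq-C_1\zeta+\eta$. Using also \eqref{slack} and $F[w]\leq\mu$, we find
\[
F[\psi]\leq\mu+C_1(1-\theta)-C_1\zeta+C\eta+\big(C\eta-\tfrac12c\delta\big)\theta|Dw|^\gamma\leq\mu+C\delta,
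\]
provided that $\eta$ is a small multiple of $\delta$. Finally $|D\psi|\leq|Dw|+1$, so $\psi\in\Lip_{\kappa+1}$, and $\psi=(1-\delta)Tw+o(|y|)$ by \eqref{psi0}. Hence $\min\Hb$ is admissible.

\subsection{Case (d)}
We show that, almost surely, for every $\kappa$,
\begin{equation}\label{nospike}
\sup_{f\in\Lip_\kappa}\,\sup_{B_n}|f-Tf|=o(n).
\end{equation}
Then $w=Tw+o(|y|)$, so $\min\Hb$ is admissible. Moreover, for smooth data, $u^\ep-\hat u^\ep\to0$ locally uniformly. So \eqref{hatupper} and \eqref{lower} give locally uniform convergence, which extends to all $u_0$ by contraction.

For large $n$ and $y\in B_n$, the value $Tf(y)$ is an average of values of $f$ within distance $n^{1/(2d)}$ of $y$. We have $|f(y)-\fint_{B_1(y)}f|\leq\kappa\fint_{B_1(y)}K$ by the definition of $\Lip_\kappa$. Telescoping over dyadic balls with the Poincar\'e inequality, we bound the left side of \eqref{nospike} by
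\[
C\kappa\sum_{1\leq2^j\leq\sqrt n}2^j\sup_{y\in B_{2n}}\fint_{B_{2^j}(y)}K.
\]
Let $\Gamma_j:=2^jd^{-1/2}\Z^d$ and $Z_j(z):=\fint_{B_{2^{j+1}}(z)}K-\E K(0)$. Each ball $B_{2^j}(y)$ lies in $B_{2^{j+1}}(z)$ for some $z\in\Gamma_j$. The terms containing $\E K(0)$ contribute $O(\sqrt n)$, so it suffices to prove that
\begin{equation}\label{Zsum}
\sum_{1\leq2^j\leq\sqrt n}\frac{2^j}n\max_{z\in\Gamma_j\cap B_{3n}}|Z_j(z)|\to0.
\end{equation}

On $\mathcal G(B_5)$-measurable random variables, consider the linear map $f\mapsto\fint_{B_r}(f\circ\tau_y-\E f)\,dy$. It has norm at most $2$ on $L^\infty$, and at most $Cr^{-\beta/2}$ on $L^2$ by Lemma~\ref{bradley}. By interpolation, $\|Z_j(0)\|_{L^d}\leq C2^{-j\beta/d}\|K(0)\|_{L^d}$. Counting lattice points gives, for every $s>0$,
\[
\sum_{z\in\Gamma_j}\Prob\big[|Z_j(z)|>s(1+2^{-j}|z|)\big]\leq Cs^{-d}\,\E|Z_j(0)|^d.
\]
This has two consequences. By the Borel-Cantelli lemma, $Z_j(z)=o(|z|)$ on $\Gamma_j$, so each term in \eqref{Zsum} tends to zero. Also, as $d>1$, the variable $Z_j^*:=\sup_{z\in\Gamma_j}|Z_j(z)|/(1+2^{-j}|z|)$ has expectation at most $C2^{-j\beta/d}$, so $\sum_jZ_j^*<\infty$ almost surely. The $j$th term in \eqref{Zsum} is at most $4Z_j^*$, and dominated convergence finishes the proof of Theorem~\ref{FLAT}.\qed

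\section{Obstructions to homogenization}\label{EX}

We prove Theorem~\ref{NEG}. When $A\equiv0$, we use the control formula
\begin{equation}\label{control}
u^\ep(x,1)=\inf\Big\{u_0\big(z(n)/n\big)+\frac1n\int_0^nH^*(-\dot z(s),z(s))\,ds:\ z(0)=nx\Big\},\qquad n=\frac1\ep,
\end{equation}
in which $H^*$ is the Legendre transform of $H$ in $p$.

\subsection{Traps}
For (i), we hide long one-way channels in unit balls. For each $l\geq2$, choose a smooth simple arc $\Gamma:[0,l]\to\overline B_1$ of unit speed which starts on $\partial B_1$ and then stays in $B_1$. Using a tubular neighborhood, choose $g_l\in C_c^\infty(B_1)$ such that
\[
Dg_l(\Gamma(s))=\varsigma(s)\dot\Gamma(s),\qquad\text{where }0\leq\varsigma\leq1\text{ and }\varsigma=1\text{ on }[1,l].
\]
Select $l_k$ and $n_k'$ recursively so that
\[
l_1\geq4,\qquad n_k'=k\Big(1+\max_{i\leq k}\|g_{l_i}\|_\infty\Big),\qquad l_{k+1}^{1/2}\geq2^{k+1}(n_k')^d.
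\]
Take a Poisson process, and keep the points which have no other point within distance $4$. Independently, give each remaining point $x$ the mark $l_k$ with probability $l_k^{-1/2}$, and leave it unmarked otherwise. Let $g(y)$ be the sum of $g_l(y-x)$ over the points $x$ with their marks $l$. Define
\begin{gather*}
b:=\frac{Dg}{\max\{1,|Dg|\}},\qquad G(p,b):=\max\big\{|p-b|^2,\,2|p|^2-2\big\},\\
H(p,y):=G(p,b(y))-G(Dg(y),b(y)).
\end{gather*}
The function $G$ does not depend on $b\in\overline B_1$ when $|p|\geq3$. So \eqref{Hbound}--\eqref{Hy} hold with $a=1$, even without the term $|p|^\gamma$ in \eqref{Hy}, if $V$ is a constant plus bumps of height $C(1+\|g_l\|_{C^2})^2$ around the marked points. The medium has finite range of dependence, and it satisfies every hypothesis of \cite{AS} except the moment bound. Let $u_0=0$.

First take $n=n_k'$. By the Borel-Cantelli lemma, for large $k$ no point of $B_{6n}$ has a mark larger than $l_k$. Since $H^*(v,y)\geq|v|^2/8-2$, a path of negative action starting in $B_n$ stays in $B_{5n}$. Since $H(Dg,y)=0$, we have $H^*(-\dot z,z)\geq-Dg(z)\cdot\dot z$, so the action of such a path is at least $-2\max_{B_{5n}}|g|$. Hence $u^\ep(\cdot,1)\geq-2/k$ in $B_1$.

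Now take $n=l_k/2$. A given ball of radius $n^{2/3}$ contains no point with mark $l_k$ with probability at most $\exp(-cn^{2d/3-1/2})$. Hence, almost surely for large $k$, every point of $B_n$ is within distance $Cn^{2/3}$ of such a point. Outside the unit balls around the marked points, $H^*(v,y)\leq|v|^2/4$. On the arcs, $H\geq|p-b|^2$, so $H^*(-2\dot\Gamma,\Gamma)\leq1-2\varsigma$. If $nx$ lies outside these unit balls, a path can go around them to the entrance of an arc of length $l_k$, in time $O(n^{2/3})$ and at cost $O(n^{2/3})$. It can then follow the arc at speed $2$ for the remaining time. Thus $u^\ep(x,1)\leq-1+o(1)$ on a subset of $B_1$ of measure at least $|B_1|/2$. This proves (i).

In this example $\lambda_0=1$, so the last bound matches \eqref{lower} with $u_{\lambda_0}=-t$. The lower bound in Theorem~\ref{MAIN} is therefore attained along a subsequence.

\subsection{Media which do not mix}
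For (ii), choose numbers with $L_1\geq10$, $S_k\geq4^kL_k^5$ and $L_{k+1}\geq4^kS_k^2$ whose reciprocals are rationally independent. Shift cubic grids of sides $L_k$ and $S_k$ independently and uniformly. The translations then act ergodically on the product of the corresponding tori.

Let $\zeta_k$ be a smooth periodic cutoff which equals $1$ within distance $1$ of the faces of the $L_k$-grid and vanishes beyond distance $2$. Let $\xi_k$ be one which equals $1$ on the edges of the $S_k$-grid and vanishes beyond distance $1$. Set
\[
W_0:=0,\qquad W_k:=(1-\xi_k)\big(W_{k-1}+L_k^4\zeta_k\big).
\]
So each stage builds walls and then cuts roads through everything built so far. By the Borel-Cantelli lemma, almost surely for large $k$, the ball $B_{3kL_k}$ misses the support of $\xi_i$ for all $i\geq k$, and $B_{4S_k^2}$ misses the supports of $\zeta_i$ and $\xi_i$ for all $i>k$. In particular $W:=\lim W_k$ is smooth. Here $H^*(v,y)=|v|^2/4+W(y)\geq W(y)^{1/2}|v|$. Take $u_0\in\BUC(\Rd)$ with $u_0(x)=x_1$ in $B_4$.

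Let $n=kL_k$. A path which starts in $B_n$ and moves farther than $(\sqrt d+2)L_k$ must cross a wall, at a cost of at least $L_k^2$. As $L_k^2/n\to\infty$ and $L_k/n\to0$, formula \eqref{control} gives $u^\ep(x,1)\geq x_1-o(1)$ in $B_1$.

Let $n=S_k^2$. From any point of $B_n$, a path can reach a road of stage $k$ parallel to $e_1$ in time $CS_k$, at a cost of at most $CS_kkL_k^4=o(n)$. Following the road with velocity $-2e_1$ gives $u^\ep(x,1)\leq x_1-1+o(1)$ in $B_1$. This proves (ii).

\subsection{The critical moment}
In (iii), we may take $V(y)=1+C\sum_xm_x\zeta((y-x)/2)$, which has finite range of dependence. Homogenization follows from Theorem~\ref{FLAT}(b). If $\E[m_x^{d/\gamma}]<\infty$, then $\E[K(0)^d]<\infty$ and Theorem~\ref{FLAT}(d) applies.

Suppose that $\E[m_x^{d/\gamma}]=\infty$. For every $k$, the expected number of points with $m_x^{1/\gamma}\geq k|x|$ is infinite, so almost surely there are infinitely many. Take $u_0=0$. The solution $U$ of \eqref{unit} is nondecreasing in time, because $0$ is a subsolution. For a small constant $c>0$, the function $c\,m_x^{1/\gamma}s\,\zeta(2(y-x))$ is a subsolution for $0\leq s\leq1$, since $W\geq m_x$ on its support. Hence $U(x,s)\geq c\,m_x^{1/\gamma}$ for $s\geq1$. With $\ep=1/|x|$ we obtain $u^\ep(x/|x|,1)\geq ck$. So the functions $u^\ep$ are not even locally bounded as $\ep\to0$.\qed

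\appendix
\section{Auxiliary lemmata}\label{APP}

The first lemma uses a standard barrier; compare \cite[Lemma 4.1]{AS}. A direct computation, based on $\gamma^2\geq2\gamma-1$, shows that
\begin{equation}\label{phi}
\phi(y):=(1-|y|^2)^{-1/(\gamma-1)}\qquad\text{satisfies}\qquad|D^2\phi|\leq C(1+|D\phi|^\gamma)\quad\text{in }B_1.
\end{equation}

\begin{lem}\label{barrier}
Suppose that $K(y)\leq M$. There is $C$, depending only on $M,d,\gamma,C_0$, such that:
\begin{enumerate}
\item[(i)] every continuous subsolution $U$ of \eqref{unit} satisfies, for $s'\leq s$,
\[
U(y,s)\leq\sup_{B_1(y)}U(\cdot,s')+C(1+s-s');
\]
\item[(ii)] if $w$ is continuous, $F[w]\leq\mu$ and $|z-y|\leq1$, then
\[
\max_{\overline B_2(z)}w\leq\max_{\overline B_1(z)}w+C(1+\mu_+)^{1/\gamma}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In $B_4(y)$, both $1/a$ and $V$ are bounded in terms of $M$. By \eqref{Hbound} and \eqref{phi}, the function $\Lambda\phi(\cdot-y)+C's$ is a strict supersolution of \eqref{unit} in $B_1(y)$ if $\Lambda$, and then $C'$, are large. It blows up on the lateral boundary, which gives (i).

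For (ii), let $v:=\Lambda\phi((\cdot-z)/3)$. In $B_3(z)\setminus B_1(z)$ we have $|Dv|\geq c\Lambda$. Hence $F[v]>\mu$ there if $\Lambda$ is a large multiple of $(1+\mu_+)^{1/\gamma}$. The maximum of $w-v$ over $B_3(z)$ is therefore attained in $\overline B_1(z)$.
\end{proof}

The second lemma is a form of a theorem of Bradley \cite{B}. We recall the argument.

\begin{lem}\label{bradley}
Assume \eqref{umix}. Let $O$ and $O'$ be bounded open sets at distance $r>0$. If $f,g\in L^2(\Omega)$ are measurable with respect to $\mathcal G(O)$ and $\mathcal G(O')$, respectively, then
\[
|\Cov(f,g)|\leq2\pi C_0\,r^{-\beta}\,\|f\|_{L^2}\|g\|_{L^2}.
\]
\end{lem}

\begin{proof}
We may assume that $f$ and $g$ have mean zero, variance one and correlation $\rho$. Consider the sums $n^{-1/2}\sum_{k=1}^nf\circ\tau_{kz}$ and $n^{-1/2}\sum_{k=1}^ng\circ\tau_{kz}$. For large $|z|$, they are measurable with respect to two sets at distance $r$. As $|z|\to\infty$, the $n$ pairs $(f,g)\circ\tau_{kz}$ become independent, by \eqref{umix}. So along suitable $z=z_n$, the two sums converge in law to standard Gaussian variables with correlation $\rho$. These are both positive with probability $\frac14+\frac1{2\pi}\arcsin\rho$. Applying \eqref{umix} to the events that the sums are positive, we get $|\arcsin\rho|\leq2\pi C_0r^{-\beta}$.
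\end{proof}

\end{document}
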